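\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage{hyperref}

\title[Serializability has no cut-off]{Serializability of semaphore programs has no cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{68Q85, 55P99, 03D35}
\keywords{directed homotopy, multipointed d-space, execution space, PV program, semaphore, serializability, cut-off, undecidability}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lo}{\mathrm{Lo}}
\newcommand{\Hi}{\mathrm{Hi}}
\newcommand{\Lft}{\mathrm{Left}}
\newcommand{\Mdl}{\mathrm{Mid}}
\newcommand{\Rgt}{\mathrm{Right}}
\newcommand{\oi}[2]{\mathopen]#1,#2\mathclose[}
\DeclareMathOperator{\Sol}{Sol}
\renewcommand{\leq}{\leqslant}
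\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
The executions of a concurrent program form the path space of a multipointed $d$-space. The program is serializable when every execution is dihomotopic to a serial one. Fajstrup proved that all parallel powers $T^n$ of a thread $T$ using only mutexes are serializable as soon as $T^2$ is. We prove that no such cut-off exists for any other capacity. For every $c\geq 2$, there is a fixed finite set of semaphores of capacity $c$ over which it is undecidable, and in fact $\Pi^0_1$-complete, whether $T^n$ is serializable for all $n$. The thread $T$ is a finite word of $P$ and $V$ instructions, without loops, branchings or variables. The first $n$ for which the execution space of $T^n$ is disconnected can be made comparable to the space used by an arbitrary Turing machine.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

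The globular complexes of Gaucher and Goubault \cite{GG} are geometric models of concurrent processes. Gaucher showed in \cite{G09} that they are the cellular objects of a model category of multipointed $d$-spaces, whose weak equivalences retain the states and the homotopy types of the spaces of execution paths. This model category is now well understood: it is connected to that of flows by Quillen equivalences \cite{G21}, and the left properness conjectured in \cite{G09} has been refuted \cite{G26}. The purpose of the theory is to read properties of programs from these path spaces. We study here the oldest such property, serializability, whose homotopical treatment goes back to Gunawardena \cite{Gun}.

The basic examples are Dijkstra's PV programs \cite{Dij}. A semaphore of capacity $c$ is a resource which at most $c$ processes can hold at the same time. It is a mutex if $c=1$. A thread $T$ is a finite sequence of instructions $P_\rho$ and $V_\rho$, which acquire and release the semaphore $\rho$. The program $T^n$ runs $n$ copies of $T$ in parallel. Its state space $|T^n|$ is an $n$-cube with some open boxes removed, and its executions are the nondecreasing paths from the bottom corner $\widehat 0$ to the top corner $\widehat 1$. They form a space $E(T^n)$, and
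\[\bigl(|T^n|,\{\widehat 0,\widehat 1\},E(T^n)\bigr)\]
is a multipointed $d$-space. The program is serializable if every path component of $E(T^n)$ contains an execution in which the copies run one after the other. For $c\geq 2$, this means that $E(T^n)$ is path-connected, so it is an invariant of the weak equivalences of \cite{G09}.

For a given $n$, the path components of $E(T^n)$ can be computed. But one usually wants a guarantee which does not depend on the number of copies. Fajstrup \cite{Faj} obtained such guarantees in the form of cut-off theorems. Let $N$ be the sum of the capacities of the semaphores. All the programs $T^n$ are free of deadlocks if $T^N$ is. When the semaphores are mutexes, all the programs $T^n$ are serializable if $T^2$ is. For higher capacities, she defines a local obstruction whose absence from $T^{N+1}$ is sufficient for the serializability of all the $T^n$. Raussen \cite{Rau} extended the local method to higher connectivity. These criteria leave open whether serializability itself has a cut-off beyond mutexes, and whether it can be decided for all $n$ by any method.

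Both answers are negative, for every capacity $c\geq 2$. Given a Turing machine $M$, we construct a finite set of semaphores of capacity $c$, a constant $C$ and, for every input $x$, a thread $T(x)$ over these semaphores with the following properties (Theorem~\ref{main}). If $M$ does not halt on $x$ in space $|x|+3n+1$, then $T(x)^n$ is serializable. If $M$ halts on $x$ in space $\sigma$, then $T(x)^n$ is not serializable for $n\geq C(\sigma+|x|)$. So the serializability of all powers of a thread is $\Pi^0_1$-complete, and no computable function of the thread is a cut-off. Together with Fajstrup's theorem, this settles the problem for each uniform capacity: a computable cut-off exists if and only if $c=1$.

Ziemia\'nski \cite{Zie} proved that every finite complex is homotopy equivalent to a component of the execution space of some PV program. There the whole program is designed and its number of threads is fixed. Here only one thread is designed, and all executions of all its powers must be controlled. Undecidability is also familiar in parameterized verification \cite{AK}. For instance, with unboundedly many threads, linearizability is undecidable, whereas conflict serializability, in which the commutation of two actions does not depend on the state, is decidable \cite{BEEH}. The processes of those works communicate and branch. A PV thread can only wait.

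The main difficulty is that deleting a copy of $T$ from an execution always leaves an execution. No copy can therefore force another one to be present, and every gadget also occurs with parts missing or duplicated. All these incomplete executions must be serializable. In our construction, an execution does not carry out a computation. It displays a single configuration of the machine, with the tape laid out along the time axis, and the steps of the machine are dihomotopies. The copies which display the tape are held in place by other copies, called guards, which are themselves held in place by the tape. The guards can be withdrawn once the simulation reports a failure, and the design ensures that a missing part can only make this easier.

Some ingredients of Section~\ref{box} are borrowed. The reversal of deterministic steps is used as in \cite{LP}, the rewriting of one letter at a time as in \cite{Wro}, and the control of a bounded machine from an arbitrary configuration is in the spirit of \cite{Car}. Our selectors play the role of the protected OR vertices of Hearn and Demaine \cite{HD}.

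\subsection*{Outline of the paper}

Section~\ref{pv} recalls the geometry of PV programs. Section~\ref{box} introduces box systems, an intermediate model of computation, and shows that they simulate Turing machines even when constraints are dropped. Section~\ref{thread} associates a thread with a box system. Section~\ref{pause} reduces the construction of dihomotopies to the manipulation of finite arrays. Section~\ref{comp} contains the two comparison theorems between box systems and execution spaces, and Section~\ref{halt} deduces the main result. Appendix~\ref{elem} removes simultaneous instructions.

\subsection*{Prerequisites}

The book \cite{FGHMR} is a general reference for the geometric semantics of PV programs. Only elementary topology and basic facts about Turing machines are needed. Model categories are not used in the proofs.

\subsection*{Notations}

We write $[m]=\{1,\dots,m\}$, and $\oi{a}{b}$ for an open interval. The length of a word $x$ is $|x|$. Turing machines are deterministic and have one tape, infinite to the right, with blank symbol $0$. An input is a binary word written at the beginning of the tape. A machine \textit{halts in space $\sigma$} if it halts without leaving the first $\sigma$ cells.

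\section{About PV programs}
\label{pv}

Let $R$ be a finite set of semaphores, all of the same capacity $c$.

\begin{defn}
A {\rm thread} $T$ over $R$ consists of an integer $L\geq 1$ and, for each $\rho\in R$, a subset $U_\rho\subset\oi{0}{L}$ which is a union of open intervals with integer endpoints. It is {\rm elementary} if the endpoints of the components of all the $U_\rho$, counted with multiplicity, are exactly $1,\dots,L-1$.
\end{defn}

The thread holds $\rho$ on $U_\rho$. An elementary thread is the same thing as a well-formed word of instructions: read $P_\rho$ at each left endpoint of $U_\rho$ and $V_\rho$ at each right endpoint. General threads allow simultaneous instructions. They produce no new homotopy types, by Proposition~\ref{elementary}.

\begin{defn}
The {\rm state space} $|T^n|$ is the set of points of $[0,L]^n$ having at most $c$ coordinates in each $U_\rho$. An {\rm execution} is a continuous path $[0,1]\to|T^n|$ from $(0,\dots,0)$ to $(L,\dots,L)$ with nondecreasing coordinates. The space of executions, with the topology of uniform convergence, is denoted by $E(T^n)$. Two executions are {\rm dihomotopic} if they lie in the same path component. An execution is {\rm serial} if at most one coordinate at a time lies in $\oi{0}{L}$. The program $T^n$ is {\rm serializable} if every execution is dihomotopic to a serial one.
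\end{defn}

\begin{prop}\label{grid} (well-known)
Let $c\geq 2$. Let $Q\subset[0,L]$ be a set of integers which contains $0$ and $L$ and meets no $U_\rho$. Then all executions having at most one coordinate at a time outside $Q$ are dihomotopic. In particular, $T^n$ is serializable if and only if $E(T^n)$ is path-connected.
\end{prop}

\begin{proof}
Such an execution parametrizes a monotone edge path of the grid with vertex set $Q^n$. The parametrizations of a given edge path form a convex set. Any two of these edge paths are related by exchanges of consecutive edges across squares of the grid. These squares lie in $|T^n|$, since their points have at most two coordinates outside $Q$. For the last assertion, take $Q=\{0,L\}$.
\end{proof}

\begin{prop}\label{decidable} (well-known)
Given $T$ and $n$, it is decidable whether $E(T^n)$ is path-connected.
\end{prop}

\begin{proof}
The space $|T^n|$ is a finite subcomplex of the standard cubical decomposition of $\mathbb{R}^n$. By \cite{Faj05}, every execution is dihomotopic to an edge path, and two edge paths are dihomotopic if and only if they are related by exchanges across $2$-cubes of the complex. This is a finite problem.
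\end{proof}

\section{Box systems}
\label{box}

\begin{nota}
Let $\Lo=\oi{-1}{3}$ and $\Hi=\oi{2}{6}$. A point of $[0,5]$ is outside $\Lo$ if and only if it is $\geq 3$, and outside $\Hi$ if and only if it is $\leq 2$.
\end{nota}

\begin{defn}
A {\rm box system} $\Phi$ consists of a finite set $V$ of variables, a distinguished variable $e\in V$, and two finite sets $\Phi_0$ and $\Phi_1$ of constraints. A {\rm constraint} is a tuple $\phi=(u,I,v,J,\delta)$, where $u,v\in V$, $\delta\in\{0,1\}$, and $I,J$ are open subintervals of $\oi{-1}{6}$ with integer endpoints.

Let $b=b_1\dots b_m$ be a binary word. An {\rm instance} over $b$ is a pair $(\phi,i)$ with $1\leq i\leq m-\delta$ and $\phi\in\Phi_{b_i}$. A point $\xi\in[0,5]^{[m]\times V}$ {\rm violates} this instance if
\[\xi_{i,u}\in I\quad\hbox{and}\quad\xi_{i+\delta,v}\in J.\]
The set of points violating no instance of a set $\Sigma$ is denoted by $\Sol(\Sigma)$, and by $\Sol(b)$ if $\Sigma$ consists of all instances over $b$. The point $\xi$ is {\rm unlocked} if $\xi_{1,e}\notin\Lo$.
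\end{defn}

The elements of $[m]$ are called cells. The constraint $(u,I,u,I,0)$ simply forbids $u\in I$. Each $\Sol(\Sigma)$ is a finite cubical complex with integer vertices.

\begin{defn}
The word $b$ is {\rm trapping} if some component of $\Sol(b)$ contains no unlocked point. It is {\rm free} if, for every set $\Sigma$ of instances over $b$, every component of $\Sol(\Sigma)$ contains an unlocked point.
\end{defn}

The quantification over $\Sigma$ is what will take care of missing copies of the thread.

\begin{thm}\label{simul}
For every Turing machine $M$, there is a box system with the following property. A binary word $b$ of length $m\geq 3$ is trapping if $M$ halts on $b_2\dots b_{m-1}$ in space $m-2$, and it is free otherwise.
\end{thm}

The proof goes from $M$ to words, from words to bits, and from bits to boxes. All the systems below depend on $M$ only.

Consider a finite alphabet $\Omega$ with two special letters $\#$ and $\dagger$, a set of \textit{legal} pairs of letters and, for each $\beta\in\{0,1\}$, a set of \textit{moves} $(l,a,r)\to a'$. A word is \textit{legal} if it has the form $\#\omega\#$, the letter $\#$ does not occur in $\omega$, and all pairs of consecutive letters are legal. A move replaces a letter $a$ having neighbours $l$ and $r$ by $a'$. The moves available at position $i$ are those attached to $b_i$.

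\begin{prop}\label{words}
These data can be chosen so that the following holds for every $b$ and every $3\leq k\leq m$.
\begin{enumerate}
\item The pair $(\#,\#)$ and the pairs containing $\dagger$ are illegal. In every move, $a$ and $a'$ are distinct and different from $\#$, the pairs $(l,a)$ and $(a,r)$ are legal, and so are $(l,a')$ and $(a',r)$ unless $a'=\dagger$.
\item Exactly one move, at exactly one position, applies to a legal word of length $k$.
\item There is a legal word of length $k$ from which $\dagger$ is never written if and only if $M$ halts on $b_2\dots b_{k-1}$ in space $k-2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma$ be the set of possible contents of a tape cell of $M$: a symbol, together with a state if the head is there. On a finite tape, we agree that a halting state stays forever and that a head which leaves the tape disappears. A step of $M$ is then given by a rule computing the new content of a cell from the old contents of this cell and of its neighbours. Extend the rule arbitrarily to ill-formed tapes.

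A letter other than $\#$ and $\dagger$ consists of a phase in $\Z/4$, a digit in base $|\Gamma|$, an element of $\Gamma$ and a bounded memory. Such a letter forms a legal pair with $\#$ on either side. Two such letters form a legal pair if their phases are equal, or if the first phase is odd and the second is even. So the phases of a legal word read $p\dots p\,q\dots q$, with $p$ odd and $q$ even, one of the two blocks being possibly empty. A letter of even phase $q$ is rewritten when its left neighbour is $\#$ or has phase $q+1$. A letter of odd phase $p$ is rewritten when its right neighbour is $\#$ or has phase $p+1$. In both cases the phase increases by one, unless $\dagger$ is written. Since exactly one of $p=q+1$ and $q=p+1$ holds in $\Z/4$, this gives (1) and (2).

The moves thus sweep the word alternately from left to right and from right to left. Each move sees the letter written by the previous one, so the memory can carry bounded information along the sweeps. Starting from a word with even phases, a double sweep acts as follows, regardless of the initial memories. The first sweep adds one to the number formed by the digits, modulo $|\Gamma|^{k-2}$. It records whether this counter overflows and whether a halting state occurs on the tape. The second sweep does one of three things.
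\begin{itemize}
\item Without overflow, it performs one step of $M$. Each letter keeps its old element of $\Gamma$ in memory for the use of its left neighbour.
\item With overflow and a halting state, it writes the initial configuration on $b_2\dots b_{k-1}$.
\item With overflow and no halting state, it writes $\dagger$.
\end{itemize}
If $M$ halts in space $k-2$, it does so in less than $|\Gamma|^{k-2}$ steps. Starting from the initial configuration with counter zero, $\dagger$ is then never written. Otherwise, start from any legal word and complete the current double sweep. The next overflow writes either $\dagger$ or the initial configuration, and in the latter case the following overflow writes $\dagger$. Hence (3).
\end{proof}

A \textit{flip system} consists of a finite set $B$ of bits, an element $e\in B$ and, for each $v\in B$ and $\beta\in\{0,1\}$, a set of permitted patterns. A \textit{pattern} for $v$ assigns Boolean values to all bits of three consecutive cells, except the bit $v$ of the middle cell. A \textit{state} over $b$ is an element of $\{0,1\}^{[m]\times B}$. The bit $v$ of cell $i$ may be flipped if some pattern permitted for $(v,b_i)$ agrees with the state on those of the cells $i-1,i,i+1$ which belong to $[m]$. So the missing cells $0$ and $m+1$ may be given any content. We write $e_i$ for the bit $e$ of cell $i$.

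\begin{prop}\label{flips}
There is a flip system with the following property for $m\geq 3$. If $M$ halts on $b_2\dots b_{m-1}$ in space $m-2$, then some state cannot be led by flips to a state with $e_1=1$. Otherwise, every state can.
\end{prop}

\begin{proof}
Let $B=\Omega\sqcup\{e\}$. The bits of cell $i$ other than $e$ describe a subset $A_i\subset\Omega$. Two letters $a,a'$ are \textit{exchangeable at $i$} if $A_{i-1}=\{l\}$, $A_{i+1}=\{r\}$, and $(l,a,r)\to a'$ or $(l,a',r)\to a$ is a move attached to $b_i$. The cell $i$ is \textit{sound} if $A_i$ is a singleton or a pair of letters exchangeable at $i$. It is \textit{defective} if it is not sound, or if $A_i$ and $A_{i+1}$ are singletons forming an illegal pair. We permit the following flips:
\begin{itemize}
\item the bit $a'$ of cell $i$, if $A_i\setminus\{a'\}=\{a\}$ with $a,a'$ exchangeable at $i$;
\item the bit $e_i$, if cell $i$ is defective, or if $e_{i+1}=1$ and $A_{i+1}\neq\{\#\}$, or if $e_{i-1}=1$ and $A_i\neq\{\#\}$.
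\end{itemize}

Suppose that $M$ halts in space $m-2$. The set $G$ of legal words of length $m$ from which $\dagger$ is never written is non-empty. It is closed under moves and under reversed moves, by Proposition~\ref{words} (1) and (2). Consider the states such that $A_1=A_m=\{\#\}$, all cells are sound, $A_1\times\dots\times A_m\subset G$, and $e_1=\dots=e_{m-1}=0$. This non-empty set is closed under flips. Indeed, a flip of the first kind does not occur in cell $1$ or $m$, because $\#$ is exchangeable with no letter. Elsewhere it turns a singleton into an exchangeable pair or conversely, between two singletons, and this preserves the conditions. No cell $i<m$ is defective. Since $A_1=A_m=\{\#\}$, neither $e_m$ nor the missing cell $0$ allows a flip of $e_i$ with $i<m$. So $e_1$ remains $0$.

Suppose now that $M$ does not halt in space $m-2$, and take any state. If $A_1\neq\{\#\}$, then $e_1$ can be set to $1$ using the missing cell $0$. So let $A_1=\{\#\}$. It suffices to obtain $e_i=1$ for some $i$ such that $A_2,\dots,A_i$ are different from $\{\#\}$, since the value $1$ then propagates to $e_1$. If no cell other than the first contains exactly $\#$, take $i=m$ and use the missing cell $m+1$. Otherwise, let $k>1$ be minimal with $A_k=\{\#\}$. It suffices to make some cell $i<k$ defective. If there is none, remove one letter from each pair among $A_2,\dots,A_{k-1}$. If there is still none, the first $k$ cells spell a legal word. Each move can be performed by two flips. By Proposition~\ref{words} (3), the letter $\dagger$ is eventually written, and its cell is defective.
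\end{proof}

\begin{proof}[Proof of Theorem~\ref{simul}]
Take the flip system of Proposition~\ref{flips}. For $v\in B$, list all the patterns $\pi_1,\dots,\pi_r$ for $v$. The variables are the bits $v\in B$ and new variables $s_{v,1},\dots,s_{v,r}$, called selectors. Let $\Lft=\oi{-1}{2}$, $\Mdl=\oi{1}{4}$ and $\Rgt=\oi{3}{6}$. The constraints forbid the following situations:
\begin{enumerate}
\item[(a)] $v\in\oi{2}{3}$ and $s_{v,1}\in\Mdl$ in the same cell;
\item[(b)] $s_{v,j}\in\Rgt$ and $s_{v,j+1}\in\Mdl$ in the same cell, for $j<r$; and also $s_{v,r}\in\Rgt$;
\item[(c)] $s_{v,j}\in\Lft$ and $v'\in\Hi$ (resp.\ $v'\in\Lo$), where $v'$ is a bit of the previous, same or next cell to which $\pi_j$ assigns $0$ (resp.\ $1$);
\item[(d)] $s_{v,j}\in\Lft$, if $\pi_j$ is not permitted for $(v,\beta)$.
\end{enumerate}
The constraints (a), (b), (c) belong to both $\Phi_0$ and $\Phi_1$, and (d) belongs to $\Phi_\beta$. A bit with coordinate $\leq 2$ is read as $0$, and one with coordinate $\geq 3$ as $1$. Call a point \textit{idle} if its bits are at $0$ or $5$ and its selectors are in $[2,3]$. Idle points belong to $\Sol(b)$.

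Consider an edge of $\Sol(b)$ along which the bit $v$ of cell $i$ goes from $2$ to $3$. By (a) and (b), some $s_{v,j}$ of this cell is in $\Lft$. By (c) and (d), the pattern $\pi_j$ is permitted and agrees with the other bits. So an edge either leaves the state unchanged or performs a permitted flip. In the halting case, there is therefore a component of $\Sol(b)$ all of whose vertices, and hence all of whose points, satisfy $\xi_{1,e}\leq 2$. Thus $b$ is trapping.

In the other case, let $\xi\in\Sol(\Sigma)$. Move each bit straight to $0$ if it is less than $5/2$, and to $5$ otherwise. It enters none of $\Lo$, $\Hi$, $\oi{2}{3}$ in which it did not already lie. Then, for $j=1,\dots,r$ in this order, move the selectors $s_{v,j}$ to the nearest point of $[2,3]$. The only interval which $s_{v,j}$ can enter is $\Mdl$. This violates nothing, since $v\notin\oi{2}{3}$ and $s_{v,j-1}\notin\Rgt$. We have reached an idle point without leaving $\Sol(\Sigma)$.

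From an idle point, a flip of $v$ permitted by $\pi_j$ is performed inside $\Sol(b)$ as follows. Move $s_{v,j}$ to $0$, and then $s_{v,j-1},\dots,s_{v,1}$ to $5$ in this order. Move $v$ to the other end of $[0,5]$. Finally bring $s_{v,1},\dots,s_{v,j}$ back, in this order. By Proposition~\ref{flips}, an unlocked point can be reached. Thus $b$ is free.
\end{proof}

\section{The thread of a box system}
\label{thread}

Fix a capacity $c\geq 2$ and a box system $\Phi$. Let $z$ be a non-empty binary word of length divisible by $3$. The thread $T_z$ is the concatenation, in a fixed order, of one segment of each of the following \textit{types}:
\begin{itemize}
\item three \textit{clock} types $S$, $K$ and $F$;
\item $c-1$ \textit{guard} types $g_1,\dots,g_{c-1}$;
\item a \textit{data} type $(v,a)$ for each $v\in V$ and $a\in\Z/3$;
\item a \textit{latch} type $(\phi,a)$ for each $\phi\in\Phi_0\cup\Phi_1$ and $a\in\Z/3$;
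\item a \textit{door} type and an \textit{anchor} type.
\end{itemize}
The data, latch, door and anchor types are the \textit{worker} types. The three clock types together form one \textit{class}. Every other type is a class by itself.

A guard or worker segment has length $7$ and is identified with $[-1,6]$. Its \textit{walls} are $W^-=\oi{-1}{0}$ and $W^+=\oi{5}{6}$. A clock segment has odd length. Its second, fourth, sixth, \dots\ open unit intervals are its \textit{ticks}. They carry the following sequences of labels:
\[
\boxed{S:\ \mathsf{s},(1,z_1),(2,z_2),\dots,(|z|,z_{|z|})\qquad\quad K:\ (1,0),(2,0),(3,0)\qquad\quad F:\ \mathsf{f}}
\]
The first entry of a label $(a,\beta)$ is read in $\Z/3$ and is called its \textit{residue}. Each worker type is \textit{admitted} by certain labels:
\begin{itemize}
\item the data type $(v,a)$, by the labels of residue $a$;
\item the latch type $(\phi,a)$ with $\phi=(u,I,v,J,\delta)$, by the labels of residue $a$ or $a+\delta$;
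\item the door type, by $\mathsf{s}$ and by the labels of residue $1$;
\item the anchor type, by $\mathsf{f}$.
\end{itemize}

\begin{defn}
A {\rm run} of $T_z^n$ is a pair formed by one of the $n$ copies of $T_z$ and one of its segments. At a point of $[0,L]^n$, the {\rm position} of the run is the point of the segment nearest to the coordinate of the copy. The run is {\rm active} if its position is interior to the segment.
\end{defn}

The semaphores are of two kinds. For each set of $c$ classes, there is a semaphore held on the interiors of all segments of these classes. Next, there is a semaphore for each of the following \textit{coincidences}, where $\phi=(u,I,v,J,\delta)$.
\begin{enumerate}
\item[(F1)] A clock is in a tick of label $\ell$, guards of all types are active, and a worker of type $t$ is in $W^-\cup W^+$ if $\ell$ admits $t$, or is active if $\ell$ does not admit $t$.
\item[(F2)] A clock is in a tick of label $(a,\beta)$ with $\phi\in\Phi_\beta$, guards $g_1,\dots,g_{c-2}$ are active, a data run $(u,a)$ is in $I$, and a latch $(\phi,a)$ is in $\Lo$.
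\item[(F3)] A clock is in a tick of residue $a+\delta$, guards $g_1,\dots,g_{c-2}$ are active, a data run $(v,a+\delta)$ is in $J$, and a latch $(\phi,a)$ is in $\Hi$.
\item[(F4)] A clock is in a tick of residue $1$, guards $g_1,\dots,g_{c-2}$ are active, a data run $(e,1)$ is in $\Lo$, and a door is in $\Hi$.
\item[(F5)] A clock is in a tick of label $\mathsf{s}$, a guard $g_j$ is in $W^-$, guards of all other types are active, and a door is in $\Lo$.
\item[(F6)] A clock is in a tick of label $\mathsf{f}$, a guard $g_j$ is in $W^+$, guards of all other types are active, and an anchor is active.
\end{enumerate}
For each value of the parameters $\ell,t,\phi,a,\beta,j$, a coincidence names $c+1$ open sets lying in distinct classes. Its semaphore is held on their union. The set $R$ of all these semaphores depends on $\Phi$ and $c$, but not on $z$.

When $c=2$, there is one guard type, and no guard occurs in (F2)--(F4). The roles are as follows. By (F1), the guards confine the workers to $[0,5]$ at the ticks. By (F2) and (F3), a confined latch enforces a constraint on the data. By (F4) and (F5), the data prevent the guards from starting later, unless they are unlocked. By (F6), the anchor prevents the guards from finishing earlier.

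\begin{prop}\label{states}
A point of $[0,L]^n$ belongs to $|T_z^n|$ if and only if no coincidence occurs and
\begin{enumerate}
\item[(F0)] either at most $c$ runs are active, or the active runs belong to distinct classes.
\end{enumerate}
\end{prop}

\begin{proof}
The semaphores of the first kind forbid $c+1$ active runs belonging to at most $c$ classes. This is (F0). Under (F0), any $c+1$ copies holding a semaphore of the second kind are in distinct classes. So there is one of them in each of the $c+1$ sets of the coincidence.
\end{proof}

\section{Pauses and arrays}
\label{pause}

An execution of $T_z^n$ is described by the position functions $p=(p_r)$ of its runs. Say that a family $p'$ of continuous nondecreasing functions, with values in the same segments, \textit{lies inside} $p$ if $p'_r(t)=p_r(t)$ whenever $r$ is inactive for $p$ at time $t$. Then every family $(1-s)p+sp'$ with $0\leq s\leq 1$ describes a nondecreasing path of $[0,L]^n$ satisfying (F0). Indeed, each copy still goes through its segments in order, and no run is active at a new time. To obtain a dihomotopy, it remains only to exclude the coincidences.

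\begin{defn}
An execution is {\rm paused} if there are disjoint compact intervals $\Theta_1<\Theta_2<\cdots$, one for each tick of each clock run, with the following properties. The clock run is in this tick exactly during the interior of the interval, and all guard and worker runs are constant on the interval. The $\Theta_k$ are the {\rm pauses}. Each of them carries the label of its tick.
\end{defn}

\begin{prop}\label{paused}
Every execution is dihomotopic to a paused one.
\end{prop}

\begin{proof}
For each tick of each clock run, choose a time at which the run is in this tick, all these times being distinct. Precompose the execution with a nondecreasing surjection of $[0,1]$ which takes each of these values on a nondegenerate compact interval $\Theta$. This does not change the dihomotopy class.

Let $\oi{j}{j+1}$ be the tick corresponding to $\Theta$, and let $\oi{\alpha}{\beta}\supset\Theta$ be the set of times at which the run is in it. On $[\alpha,\beta]$, replace the position of the run by the function which equals $j$ before $\Theta$, is affine on $\Theta$, and equals $j+1$ after $\Theta$. Along the straight-line homotopy, the active runs do not change and no clock is in a tick at a new time. So this is a dihomotopy, by Proposition~\ref{states}.
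\end{proof}

\begin{defn}
Fix a sequence of pauses. An {\rm array} is a family of numbers $y_r(k)\in[-1,6]$, nondecreasing in $k$, where $r$ is a guard or worker run and $k$ is a pause. It is {\rm valid} if, for each $k$, the positions $y_r(k)$ produce no coincidence with the tick of the pause $k$. A {\rm slide} replaces $y$ by an array $y'$ such that $y'_r(k)=y_r(k)$ whenever $y_r(k)\in\{-1,6\}$, and such that all arrays on the line segment from $y$ to $y'$ are valid.
\end{defn}

The positions of a paused execution during its pauses form a valid array.

\begin{prop}\label{slide}
If the array $y$ of a paused execution slides to $y'$, then the execution is dihomotopic to a paused execution with the same pauses and with array $y'$.
\end{prop}

\begin{proof}
Keep the clock runs. Let $r$ be another run, active during $\oi{\alpha}{\beta}$. Each pause is contained in $\oi{\alpha}{\beta}$ or disjoint from it. So there is a continuous nondecreasing function $p'_r$ which equals $-1$ up to $\alpha$, equals $6$ from $\beta$ on, and equals $y'_r(k)$ on each $\Theta_k$. The family $p'$ lies inside $p$. Along the straight-line homotopy, a coincidence could only occur during a pause. It does not, because the intermediate arrays are valid.
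\end{proof}

\begin{defn}
A pause is {\rm guarded} if runs of all guard types are active during it.
\end{defn}

\begin{prop}\label{unguarded}
A paused execution without guarded pauses is dihomotopic to a serial one.
\end{prop}

\begin{proof}
The coincidences (F1), (F5) and (F6) require a guarded pause, and slides do not create one. Round the entries of all latch and door runs: those less than $5/2$ go to $-1$, and the others go to $6$. On the way, no entry enters $\Lo$ or $\Hi$ unless it was already there. So this is a slide. Now no latch or door is active at any pause, and (F2)--(F4) cannot occur either. So all the other entries can be rounded by a second slide. By Proposition~\ref{slide}, we may assume that no guard or worker is active during a pause.

Choose pairwise disjoint subintervals of the intervals of activity of the guard and worker runs. Deform the execution, by a straight line, to one lying inside it in which these runs are active only on these subintervals. They remain inactive during the pauses, so no coincidence occurs. Now at most one guard or worker is active at any time, whereas a coincidence needs $c\geq 2$ of them. We can therefore shrink in the same way the activity of each clock run into one of its own pauses. At most one run is then active at any time. Apply Proposition~\ref{grid}, with $Q$ the set of endpoints of the segments.
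\end{proof}

\begin{prop}\label{guarded}
Consider a paused execution.
\begin{enumerate}
\item During a guarded pause, at most one run of each guard or worker type is active. Every active worker is admitted by the label and lies in $[0,5]$.
\item Suppose that the same guard runs, one of each type, are active at two pauses $k<l$ with labels $\mathsf{s}$ and $\mathsf{f}$. Then the labels of the pauses $k,\dots,l$ form a concatenation of complete label sequences of $S$, $K$ and $F$.
\end{enumerate}
\end{prop}

\begin{proof}
A clock and $c-1$ guards are already $c$ active runs. So (1) follows from (F0) and (F1). In (2), the guards are active at all times from $\Theta_k$ to $\Theta_l$. By (F0), at most one clock run is active at each of these times. The pause $k$ is the first pause of its run, and the pause $l$ is the only pause of its run. Since each run is active during an interval, the pauses $k,\dots,l$ are those of a succession of complete clock runs.
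\end{proof}

\section{Comparing box systems and execution spaces}
\label{comp}

We write $z0^{3q}$ for the word $z$ followed by $3q$ zeros.

\begin{thm}\label{connected}
If the words $z0^{3q}$ are free for $0\leq q\leq n$, then $T_z^n$ is serializable.
\end{thm}

\begin{proof}
By Propositions~\ref{paused}, \ref{slide} and \ref{unguarded}, it suffices to consider a paused execution having a guarded pause, and to decrease the number of guarded pauses by slides. Let $k$ be the first guarded pause. Exactly one run of each guard type is active at $k$. Let $l\geq k$ be the last pause at which all these runs are active. The pauses $k,\dots,l$ are guarded.

\smallskip
\textit{Step 1: the cases where a guard can be withdrawn at once.} One of these guard runs is active at no pause after $l$. If the label of $l$ is not $\mathsf{f}$, we slide its entry at $l$ up to $6$. This is valid because $W^+$ matters for a guard only in (F6). The pause $l$ is then no longer guarded.

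Similarly, one of these guard runs, say $g$, is active at no pause before $k$. We can slide $y_g(k)$ down to $-1$, unless the label of $k$ is $\mathsf{s}$ and a door run is in $\Lo$ at $k$.

We may therefore assume that $k$ and $l$ have labels $\mathsf{s}$ and $\mathsf{f}$, and that a door run $d$ is in $\Lo$ at $k$. We are going to bring $y_d(k)$ to $5$ without changing which runs are active at which pauses. After that, $g$ can be withdrawn from $k$.

\smallskip
\textit{Step 2: reading a point of the box system.} By Proposition~\ref{guarded} (2), the pause $k$ is followed by pauses with labels $(1,b_1),\dots,(m,b_m)$, where $b=z0^{3q}$ and $q\leq n$, and then by a guarded pause with label $\mathsf{s}$ or $\mathsf{f}$. For $i\in[m]$, call the pause $k+i$ the cell $i$. A run is active at a set of consecutive pauses. So Proposition~\ref{guarded} (1) gives the following facts about the runs which are active at some cell.
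\begin{itemize}
\item A data run is active at only one pause.
\item A latch run of type $(\phi,a)$ is active either at only one pause or, when $\delta=1$, at exactly two consecutive cells, of residues $a$ and $a+1$.
\item A door run which is active at a cell $i>1$ is active at only one pause. Moreover $y_d(k+2)=6$.
\end{itemize}
We claim that, by slides which keep the active entries in $[0,5]$, one can achieve:
\begin{enumerate}
\item[$(*)$] $y_d(k+1)=6$, or no data run of type $(e,1)$ is in $\Lo$ at cell $1$.
\end{enumerate}
If $y_d(k+1)\in\Hi$, then $(*)$ already holds by (F4). So assume that $y_d(k+1)\leq 2$ and that a data run of type $(e,1)$ is active at cell $1$. Slide to $0$ the active door entries at the cells $i>1$. Now no door is in $\Hi$ at any cell, and (F4) does not restrict the data.

Let $\xi_{i,v}$ be the position of the data run of type $(v,i)$ which is active at cell $i$, and let $\xi_{i,v}=0$ if there is none. Let $\Sigma$ be the set of instances $(\phi,i)$ over $b$, with $\phi=(u,I,v,J,\delta)$, such that:
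\begin{itemize}
\item a data run of type $(u,i)$ is active at cell $i$;
\item a data run of type $(v,i+\delta)$ is active at cell $i+\delta$;
\item one and the same latch run of type $(\phi,i)$ is active at the cells $i$ and $i+\delta$.
\end{itemize}
If $\xi$ violated such an instance, the latch would be $\geq 3$ at cell $i$ by (F2), and $\leq 2$ at cell $i+\delta$ by (F3). This contradicts monotonicity. So $\xi\in\Sol(\Sigma)$.

\smallskip
\textit{Step 3: running the box system.} Since $b$ is free, there is a piecewise linear path $\xi(t)$ in $\Sol(\Sigma)$ from $\xi$ to an unlocked point. Subdivide it into linear pieces such that, on the interior of each piece, every coordinate is constant or avoids the integers.

Let $\lambda$ be a latch run of type $(\phi,a)$ which is active at some cell. Give the active data runs the positions $\xi(t)$. Let $\Lambda_\lambda(t)$ be the set of nondecreasing choices in $[0,5]$ of the one or two active entries of $\lambda$ which avoid (F2) and (F3). It is defined by at most two conditions: the entry at the cell of residue $a$ is $\geq 3$, and the entry at the cell of residue $a+\delta$ is $\leq 2$. So it is convex. If both conditions were imposed, then $\xi(t)$ would violate an instance of $\Sigma$. So it is non-empty. It is constant on the interior of each piece. Since $I$ and $J$ are open, it can only be larger at the two ends of the piece.

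We follow the path one piece at a time. First, with the data at rest, we slide each latch into the set $\Lambda_\lambda$ of the interior of the piece. This is valid by convexity. Then we slide the active data entries along the piece. There is no monotonicity condition on them, since each data run is active at only one pause. At the end of the path, $\xi_{1,e}\notin\Lo$. This proves $(*)$.

\smallskip
\textit{Step 4: opening the door.} If $y_d(k+1)<6$, slide this entry up to $5$. By $(*)$, (F4) does not occur. Then slide $y_d(k)$ up to $5$, which is valid because no coincidence with label $\mathsf{s}$ involves $\Hi$. The door is no longer in $\Lo$ at $k$, and Step 1 applies.
\end{proof}

\begin{thm}\label{disconnected}
Let $C_0=|V|+|\Phi_0\cup\Phi_1|+c+4$. If the word $b=z0^{3q}$ is trapping and has length $m$, then $T_z^n$ is not serializable for any $n\geq C_0m$.
\end{thm}

\begin{proof}
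Let $Y$ be a component of $\Sol(b)$ without unlocked points. Choose one run of type $S$, $q$ runs of type $K$ and one run of type $F$. Number their ticks $0,\dots,m+1$, so that the labels are $\mathsf{s},(1,b_1),\dots,(m,b_m),\mathsf{f}$. Choose also the following runs, each of them \textit{attached} to some of these ticks:
\begin{itemize}
\item one run of each guard type, attached to all the ticks;
\item a door attached to the ticks $0$ and $1$, and an anchor attached to the tick $m+1$;
\item for $i\in[m]$ and $v\in V$, a data run of type $(v,i)$ attached to the tick $i$;
\item for each instance $(\phi,i)$ over $b$, a latch of type $(\phi,i)$ attached to the ticks $i$ and $i+\delta$.
\end{itemize}
There are at most $C_0m$ runs in all, so we can take them in distinct copies of $T_z$.

Let $h_i\geq 0$ be a continuous function on the relevant clock segment which is positive exactly on the tick $i$. For an execution $\gamma$ in which the corresponding clock run has position $p(t)$, let
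\[\tau_i(\gamma)=\frac{\int_0^1 t\,h_i(p(t))\,dt}{\int_0^1 h_i(p(t))\,dt}.\]
This is a continuous function of $\gamma$. The clock is in the tick $i$ at time $\tau_i(\gamma)$, since the set of times at which it is there is an interval. Let $\xi(\gamma)_{i,v}$ be the position at time $\tau_i(\gamma)$ of the data run chosen for $i$ and $v$. Let $D\subset E(T_z^n)$ be the set of executions such that:
\begin{enumerate}
\item[(i)] $\tau_0<\tau_1<\dots<\tau_{m+1}$;
\item[(ii)] every run attached to the tick $i$ lies in $[0,5]$ at time $\tau_i$;
\item[(iii)] $\xi(\gamma)\in Y$.
\end{enumerate}
No serial execution belongs to $D$, because a clock and a guard are both active at time $\tau_0$. It remains to show that $D$ is non-empty, closed and open.

\smallskip
\textit{The set $D$ is non-empty.} Take $\xi\in Y$. Assign to the data runs the coordinates of $\xi$. Assign to the latch of $(\phi,i)$ the position $5$ if $\xi_{i,u}\in I$, and $0$ otherwise. Assign $0$ to the guards, the door and the anchor. Move one copy at a time, as follows. First advance each chosen copy to the beginning of its chosen segment. Then, for $i=0,\dots,m+1$, finish the active workers which are not attached to the tick $i$, bring the runs attached to it to their assigned positions, and let the clock cross the tick $i$. Each clock run is finished before the next one starts. At the end, finish the active runs, and then complete the copies one after the other.

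At most one run of each class is active at any time. At each tick, the active workers are admitted and lie in $[0,5]$, the guards are outside their walls, and the door is outside $\Hi$. The positions of the latches avoid (F2) and (F3), because $\xi\in\Sol(b)$. So this path is an execution, and it belongs to $D$.

\smallskip
\textit{The set $D$ is closed.} Conditions (ii) and (iii) and the inequalities $\tau_i\leq\tau_{i+1}$ pass to the limit. Suppose that $\tau_i=\tau_{i+1}$. One run cannot be in two ticks at once. So two clock runs and $c-1$ guards are active together, which contradicts (F0).

\smallskip
\textit{The set $D$ is open.} Let $\gamma'$ be an execution sufficiently close to $\gamma\in D$. Then $\gamma'$ satisfies (i), and every run attached to the tick $i$ is active at time $\tau_i(\gamma')$. By (F1), the attached workers lie in $[0,5]$. By (F2), (F3) and the monotonicity of the latches, $\xi(\gamma')\in\Sol(b)$. This point is close to $\xi(\gamma)$, so it belongs to $Y$. In particular, $\xi(\gamma')_{1,e}\in\Lo$. By (F4), the door is $\leq 2$ at time $\tau_1$, and hence at time $\tau_0$. By (F5), all the guards are $\geq 0$ at time $\tau_0$. By (F6), they are $\leq 5$ at time $\tau_{m+1}$. So they lie in $[0,5]$ at every $\tau_i$, and $\gamma'\in D$.
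\end{proof}

\section{Serializability as a halting problem}
\label{halt}

\begin{thm}\label{main}
Let $c\geq 2$ and let $M$ be a Turing machine. There exist a finite set $R$ of semaphores of capacity $c$, a constant $C$, and a computable map $x\mapsto T(x)$ from binary words to elementary threads over $R$, with the following properties.
\begin{enumerate}
\item If $M$ does not halt on $x$ in space $|x|+3n+1$, then $T(x)^n$ is serializable.
\item If $M$ halts on $x$ in space $\sigma\geq 1$, then $T(x)^n$ is not serializable for any $n\geq C(\sigma+|x|)$.
\end{enumerate}
In particular, $T(x)^n$ is serializable for all $n$ if and only if $M$ does not halt on $x$.
\end{thm}

\begin{proof}
Let $\Phi$ be the box system of Theorem~\ref{simul}, and let $R$ be the set of semaphores of Section~\ref{thread}. Let $z$ be the word $0x$ followed by at most two zeros, so that $|z|$ is divisible by $3$. Let $T(x)$ be the elementary thread associated with $T_z$ by Proposition~\ref{elementary}. By Proposition~\ref{grid}, $T(x)^n$ is serializable if and only if $T_z^n$ is.

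If $b=z0^{3q}$ has length $m$, then $b_2\dots b_{m-1}$ is the content of the first $m-2$ tape cells on input $x$. For $q\leq n$, one has $m-2\leq|x|+3n+1$. Under the hypothesis of (1), all these words are therefore free, and Theorem~\ref{connected} applies. Under the hypothesis of (2), take the least $q$ such that $m-2\geq\sigma$. Then $b$ is trapping and $m\leq\sigma+|x|+4$. Theorem~\ref{disconnected} gives (2), with $C=5C_0$.
\end{proof}

\begin{cor}\label{complete}
For every $c\geq 2$, there is a finite set $R$ of semaphores of capacity $c$ such that the following problem is $\Pi^0_1$-complete: given an elementary thread $T$ over $R$, is $T^n$ serializable for all $n$?
\end{cor}

\begin{proof}
The problem is $\Pi^0_1$ by Propositions~\ref{grid} and \ref{decidable}. It is $\Pi^0_1$-hard by Theorem~\ref{main}, applied to a universal machine.
\end{proof}

A \textit{cut-off} for a family of threads is a function $N$ such that, for each thread $T$ of the family, the serializability of $T^n$ for all $n\leq N(T)$ implies its serializability for all $n$.

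\begin{cor}
The elementary threads with semaphores of capacity $c$ have a computable cut-off if and only if $c=1$. For $c\geq 2$, they have no cut-off, computable or not, which depends only on the set of semaphores.
\end{cor}

\begin{proof}
For $c=1$, the constant $2$ is a cut-off by \cite{Faj}. For $c\geq 2$, a computable cut-off would decide the problem of Corollary~\ref{complete}, by Proposition~\ref{decidable}. A cut-off depending only on the semaphores would be constant on the threads of that problem, and would decide it as well.
\end{proof}

At most $c|R|$ copies hold a semaphore at any given time, and deadlocks have a cut-off of this size. In the executions of Theorem~\ref{disconnected}, the obstruction is instead a chain of overlapping runs, whose length is not bounded in terms of $R$.

No attempt has been made to minimize $R$. Our threads also use in an essential way the overlap of the intervals $\Lo$ and $\Hi$, so they do not release their semaphores in the reverse order of acquisition. The following statement is not proved here.

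\begin{conj}
Corollary~\ref{complete} remains true for threads whose $P$ and $V$ instructions are well nested.
\end{conj}

\appendix

\section{Elementary threads}
\label{elem}

\begin{prop}\label{elementary} (Compare with \cite{Zie})
From a thread $T$ over $R$, one can compute an elementary thread $T'$ over $R$ such that $E(T^n)$ and $E(T'^n)$ are homotopy equivalent for all $n$.
\end{prop}

\begin{proof}
Choose distinct rational numbers $\varepsilon_\rho\in\oi{0}{1/3}$. Let $U'_\rho$ be obtained by replacing each component $\oi{a}{b}$ of $U_\rho$ by $\oi{a+\varepsilon_\rho}{b-\varepsilon_\rho}$. All the endpoints are now distinct and interior to $[0,L]$. After an increasing change of coordinate, the sets $U'_\rho$ define an elementary thread $T'$. In the old coordinate, $|T^n|\subset|T'^n|$.

Let $f:[0,L]\to[0,L]$ send every point within $1/3$ of an integer to this integer, and be affine on the remaining intervals. Let $f_s(p)=(1-s)p+sf(p)$. The maps $f_s$ are nondecreasing and fix the integers. They satisfy $f_s(a+\varepsilon_\rho)\leq a+\varepsilon_\rho$ and $f_s(b-\varepsilon_\rho)\geq b-\varepsilon_\rho$. Moreover $f(a+\varepsilon_\rho)=a$ and $f(b-\varepsilon_\rho)=b$. Hence
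\[f_s^{-1}(U_\rho)\subset U_\rho,\qquad f_s^{-1}(U'_\rho)\subset U'_\rho,\qquad f^{-1}(U_\rho)\subset U'_\rho.\]
Applied to all the coordinates, $f_s$ therefore preserves both execution spaces, and $f$ maps $E(T'^n)$ to $E(T^n)$. So $f$ induces a homotopy inverse of the inclusion $E(T^n)\subset E(T'^n)$.
\end{proof}

\begin{thebibliography}{FGHMR16}

\bibitem[AK86]{AK}
K.~R. Apt and D.~Kozen.
Limits for automatic verification of finite-state concurrent systems.
{\em Inform. Process. Lett.}, 22:307--309, 1986.

\bibitem[BEEH13]{BEEH}
A.~Bouajjani, M.~Emmi, C.~Enea, and J.~Hamza.
Verifying concurrent programs against sequential specifications.
In {\em ESOP 2013}, Lecture Notes in Comput. Sci. 7792. Springer, 2013.

\bibitem[Car91]{Car}
A.-C. Caron.
Linear bounded automata and rewrite systems: influence of initial configurations on decision properties.
In {\em TAPSOFT '91}, Lecture Notes in Comput. Sci. 493. Springer, 1991.

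\bibitem[Dij68]{Dij}
E.~W. Dijkstra.
Cooperating sequential processes.
In {\em Programming Languages}. Academic Press, 1968.

\bibitem[Faj05]{Faj05}
L.~Fajstrup.
Dipaths and dihomotopies in a cubical complex.
{\em Adv. in Appl. Math.}, 35:188--206, 2005.

\bibitem[Faj18]{Faj}
L.~Fajstrup.
Cut-off theorems for the PV-model.
arXiv:1807.03144, 2018.

\bibitem[FGHMR16]{FGHMR}
L.~Fajstrup, E.~Goubault, E.~Haucourt, S.~Mimram, and M.~Raussen.
{\em Directed Algebraic Topology and Concurrency}.
Springer, 2016.

\bibitem[Gau09]{G09}
P.~Gaucher.
Homotopical interpretation of globular complex by multipointed d-space.
{\em Theory Appl. Categ.}, 22:588--621, 2009.

\bibitem[Gau21]{G21}
P.~Gaucher.
Homotopy theory of Moore flows (II).
{\em Extracta Math.}, 36:157--239, 2021.

\bibitem[Gau26]{G26}
P.~Gaucher.
The q-model category of multipointed d-spaces is not left proper.
arXiv:2608.13151, 2026.

\bibitem[GG03]{GG}
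P.~Gaucher and E.~Goubault.
Topological deformation of higher dimensional automata.
{\em Homology Homotopy Appl.}, 5(2):39--82, 2003.

\bibitem[Gun94]{Gun}
J.~Gunawardena.
Homotopy and concurrency.
{\em Bull. EATCS}, 54:184--193, 1994.

\bibitem[HD05]{HD}
R.~A. Hearn and E.~D. Demaine.
PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation.
{\em Theoret. Comput. Sci.}, 343:72--96, 2005.

\bibitem[LP82]{LP}
H.~R. Lewis and C.~H. Papadimitriou.
Symmetric space-bounded computation.
{\em Theoret. Comput. Sci.}, 19:161--187, 1982.

\bibitem[Rau21]{Rau}
M.~Raussen.
Connectivity of spaces of directed paths in geometric models for concurrent computation.
arXiv:2106.11703, 2021.

\bibitem[Wro14]{Wro}
M.~Wrochna.
Reconfiguration in bounded bandwidth and treedepth.
arXiv:1405.0847, 2014.

\bibitem[Zie16]{Zie}
K.~Ziemia\'nski.
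On execution spaces of PV-programs.
{\em Theoret. Comput. Sci.}, 619:87--98, 2016.

\end{thebibliography}

\end{document}
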